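\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Tot}{Tot}

\newcommand{\coh}{{\rm H}}
\newcommand{\Hb}{\widehat{\rm H}_{b}}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nich}{\mathcal{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\co}{{\rm co}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}

\numberwithin{equation}{subsection}
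\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title[Bialgebra cohomology and Nichols algebras]
{Bialgebra cohomology, Nichols algebras, and the connecting homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the kernel and cokernel, in every degree, of the connecting
homomorphism from Hochschild cohomology to bialgebra cohomology for the
Radford biproduct of a Nichols algebra with a semisimple Hopf algebra in
characteristic zero. The Nichols algebra may be infinite dimensional and
need not be of diagonal type. This replaces a sufficient condition of
Mastnak and Witherspoon for surjectivity in degree two by a necessary and
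sufficient condition in all degrees. In degree two we also treat infinite
groups. Examples show that the criterion fails in characteristic two and
for algebras that are not Nichols algebras. As an application we compute
the whole bialgebra cohomology of some pointed Hopf algebras.
\end{abstract}

\maketitle

\section{Introduction}

Gerstenhaber and Schack \cite{GS,GS2} introduced the truncated bialgebra
cohomology $\Hb^*(B)$ of a Hopf algebra $B$ in order to study its
deformations. The connecting homomorphism $\delta$ of their long exact
sequence (\ref{les}) produces bialgebra cocycles from Hochschild cocycles
with trivial coefficients, which are much easier to find. Mastnak and
Witherspoon \cite[Thm.\ 4.2.3]{MW} considered a finite dimensional Radford
biproduct $B=R\#k\Gamma$, generated in degrees $0$ and $1$, with $\Gamma$
acting by characters. They proved that $\delta$ maps onto the negative
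part of $\Hb^2(B)$ if the relations of $R$ cannot be matched with skew
primitive elements of lower degree. Angiono, Kochetov and Mastnak
\cite{AKM} carried the argument over to braided categories, and verified
the condition for finite dimensional Nichols algebras of diagonal type.
(For the related problem of generation in degree one, see
\cite{Me,Conj}.) These results give a sufficient condition in
cohomological degree two. We know of no published converse, and of no
published version in higher degrees.

We obtain both. Let $R$ be the Nichols algebra of any finite dimensional
Yetter-Drinfeld module over a semisimple Hopf algebra $H$ in
characteristic $0$, and let $B=R\#H$. Our main result, Theorem
\ref{main}, says that in every cohomological degree $n\geq1$ and every
internal degree $l$,
$$
\coker\delta^n_l\ \simeq\bigoplus_{\substack{p+q=n+1\\ p,q\geq 1}}
\Hom_{\YD}\big(\Tor^R_p(k,k),\Cotor_R^q(k,k)\big)_l .
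$$
It also identifies the kernel of $\delta$, so it determines all of the
bialgebra cohomology of $B$, truncated or not, from the homology and
cohomology of $R$. No finiteness is required of $R$. Theorem
\ref{groups} gives the cokernel in degree two over an arbitrary group.
For other fields and other graded Hopf algebras $R$, the right side is
still an upper bound (Proposition \ref{bound}), and this bound contains
the criterion of \cite{MW}. In Section \ref{sharp} we show that equality
fails in that generality.

The upper bound comes from a filtration of the bialgebra complex. The
substance of the theorem is that the associated spectral sequence
degenerates. We prove this by dimension shifting, using the extensions
constructed in Proposition \ref{key}. To establish their properties we
use the correspondence of Kapranov and Schechtman \cite{KS} between
Nichols algebras and intersection complexes, which goes back to
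\cite{BFS}, and Saito's theory of weights \cite{Sa1,Sa2}. The argument is
modelled on the theory of category $\mathcal O$. The comparison of the
Jantzen and weight filtrations is due to Gabber, Beilinson and Bernstein
\cite{BB}, and formulas of the above shape for extensions between simple
modules appear in \cite{CPS,BGS}. Sawin and Whitehead \cite{SW} have
applied weights to the Betti numbers of Nichols algebras of diagonal
type. When $H$ is not a group algebra, and only then, we also need a
theorem from the preprints \cite{Go1,Go2} of Godfard.

Section \ref{apps} contains applications. For a finite dimensional
Nichols algebra $R\neq k$ over a finite group, $\delta$ is never
surjective in odd degrees, and the cohomology of the Drinfeld double
grows like the square of the cohomology of $R$ (Theorem \ref{finite}).
Theorem \ref{cartan} extends the computation of
\cite[Thm.\ 6.2.7]{MW} to all degrees when the orders of the roots of
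unity are large enough. We finish with an example over a nonabelian group.

\section{Definitions and preliminary results}

Throughout, $B=\bigoplus_{j\geq0}B_j$ is a graded Hopf algebra over a
field $k$, and $H=B_0$ has bijective antipode. We write $\YD$ for the
category of left Yetter-Drinfeld modules over $H$. Then $B=R\#H$ for a
connected graded Hopf algebra $R$ in $\YD$. We assume that each $R_j$ is
finite dimensional. The augmentation ideal of $R$ is $R^+$, and
$\vartheta=1\ot\ep\colon B\to R$ is the canonical coalgebra map. Tensor
powers are written $B^p$, and we use Sweedler notation. The Nichols
algebra of $V\in\YD$ is denoted by $\Nich(V)$.

\subsection{The long exact sequence}
Let $\mathbf B_l$ be the Gerstenhaber-Schack bicomplex in internal degree
$l$ (see \cite[\S2]{MW}). Its term $\mathbf B_l^{p,q}$, for $p,q\geq0$,
consists of the linear maps $B^p\to B^q$ that raise degrees by $l$. The
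cohomology of $\Tot\mathbf B_l$ is $\coh^*_b(B)_l$. The cohomology in
degree $n+1$ of the subcomplex with $p,q\geq1$ is $\Hb^n(B)_l$. The edges
$q=0$ and $p=0$ compute the Hochschild cohomology $\coh_h^*(B,k)_l$ and
the coalgebra cohomology $\coh_c^*(k,B)_l$. For $n\geq1$ this gives an
exact sequence
\begin{multline}\label{les}
\coh^n_b(B)_l\xrightarrow{\ \bar\pi\ }
\coh^n_h(B,k)_l\oplus\coh^n_c(k,B)_l
\xrightarrow{\ \delta^n_l\ }\Hb^n(B)_l\\
\longrightarrow\coh^{n+1}_b(B)_l\xrightarrow{\ \bar\pi\ }\cdots
\end{multline}
If $B$ is finite dimensional, this is the sequence of \cite[\S3]{MW}, and
$\coh^*_b(B)\simeq\coh^*_h(D(B),k)$, where $D(B)$ is the Drinfeld double.

\subsection{Graded Yetter-Drinfeld modules}
Let $\Y$ be the category of $\ZZ$-graded left Yetter-Drinfeld modules
over $B$ that vanish in sufficiently low degrees, with morphisms of
degree $0$. An object $N$ of $\Y$ is a graded object of $\YD$ by way of
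the maps $H\to B\to H$. It is also an $R$-module and, by way of
$\vartheta$, an $R$-comodule in $\YD$. Put
$$
T_p(N)=\Tor^R_p(k,N),\qquad C^q(N)=\Cotor_R^q(k,N).
$$
These are graded objects of $\YD$, computed by the bar and cobar
complexes with terms $(R^+)^p\ot N$ and $(R^+)^q\ot N$. In particular
$T_0(N)$ is $\overline N=N/R^+N$, and $C^0(N)$ is
$$
N^\co=\{x\in N\mid x_{-1}\ot x_0\in H\ot N\}.
$$
We abbreviate $T_p=T_p(k)$ and $C^q=C^q(k)$, and denote their components
of degree $j$ by $T_{p,j}$ and $C^q_j$. Thus $T_0=C^0=k$, while $T_p$ and
$C^p$ vanish in degrees below $p$. Moreover $T_1=R^+/(R^+\cdot R^+)$,
$C^1$ is the space of primitive elements of $R$, and
$$
T_2=M:=\ker(R^+\ot_RR^+\to R^+)
$$
is the space of relations used in \cite{MW,AKM}. If $R=\Nich(V)$, then
$T_1=C^1=V$. Finally, put
$$
\Hom_\YD(T_p,C^q)_l=\prod_j\Hom_\YD(T_{p,j},C^q_{j+l}).
$$

\begin{defn}
An object $N$ of $\Y$ is {\em minimal} if the natural map
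$N^\co\to\overline N$ is bijective.
\end{defn}

A minimal object is generated over $R$ by $N^\co$. The trivial module
placed in degree $j$, denoted by $k\langle j\rangle$, is minimal.

\begin{lemma}\label{extend}
If $N$ and $N'$ are minimal, then every graded morphism
$\phi\colon N^\co\to N'^\co$ in $\YD$ extends uniquely to a morphism
$N\to N'$ in $\Y$.
\end{lemma}

\begin{proof}
The graph $G$ of $\phi$ is an $H$-submodule and a $B$-subcomodule of
$N\oplus N'$. Hence $RG$ is a subobject of $N\oplus N'$, and it projects
onto $N$. Since $RG=G+R^+G$ and $N\oplus N'$ is minimal, we have
$(RG)^\co=G$. If $RG\cap N'$ were nonzero, its lowest component would
consist of coinvariants, and so would lie in $G\cap N'=0$. Thus $RG$ is
the graph of a morphism. Uniqueness holds because $N^\co$ generates $N$.
\end{proof}

\section{A filtration of the bialgebra complex}

\subsection{Bialgebra cohomology with coefficients}
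For a graded $B$-comodule $X$, let $\Ind X=B\ot X$, with action on the
first factor and coaction
$b\ot x\mapsto b_1x_{-1}S(b_3)\ot b_2\ot x_0$. For a graded $B$-module
$X'$, let $\Coind X'=B\ot X'$, with coaction on the first factor and
action $a(b\ot x)=a_1bS(a_3)\ot a_2x$. These are Yetter-Drinfeld modules,
and there is a bijection
\begin{equation}\label{adj}
\Hom_\Y(\Ind X,\Coind X')\simeq\prod_j\Hom_k(X_j,X'_j).
\end{equation}
It sends $f$ to $f'=(\ep\ot1)f(1\ot-)$, and its inverse is given by
$f(b\ot x)=b(x_{-1}\ot f'(x_0))$.

For $N\in\Y$, the action $\Ind N\to N$ and the coaction $N\to\Coind N$
are morphisms in $\Y$. So the bar resolution $P_p(N)=\Ind^{p+1}N$ and the
cobar resolution $Q^q(N)=\Coind^{q+1}N$ are resolutions of $N$ in $\Y$.
The first is free over $R$ and the second is cofree over $R$. Therefore
$$
\coh_p\big(\overline{P_\bullet(N)}\big)=T_p(N),\qquad
\coh^q\big(Q^\bullet(N)^\co\big)=C^q(N)
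$$
as graded objects of $\YD$. Define
$$
\mathbf C(N,N')=\Tot\Hom_\Y(P_\bullet(N),Q^\bullet(N')).
$$

The equivalence $N\mapsto N\ot B$ with Hopf bimodules \cite{Sc} takes
$P_\bullet(k)$ and $Q^\bullet(k)$ to the two-sided bar and cobar
resolutions of $B$. The bicomplex of morphisms between these is the
Gerstenhaber-Schack bicomplex \cite{GS2,T}. Hence
\begin{equation}\label{ident}
\Tot\mathbf B_l\simeq\mathbf C(k,k\langle-l\rangle),
\end{equation}
compatibly with bidegrees. In terms of (\ref{adj}), a cochain
$f\in\mathbf B^{p,q}_l$ corresponds to the map
$\mathbf a\mapsto f(\mathbf a_1)\cdot S(\widehat{\mathbf a}_2)$, where the
hat denotes the product of the tensor factors and the dot is the diagonal
right action.

\subsection{Symbols}
Let $F^j=F^j\mathbf C(N,N')$ be the subcomplex of morphisms that vanish
in all degrees below $j$, and let $\gr^j=F^j/F^{j+1}$. A morphism
$f\colon P\to Q$ in $\Y$ that vanishes in degrees below $j$ kills
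$(R^+P)_j$ and maps $P_j$ into $Q^\co$. It therefore induces a morphism
$\overline P_j\to Q^\co_j$ in $\YD$.

\begin{lemma}\label{gr}
This construction gives an isomorphism of complexes
$$
\gr^j\simeq\Tot\Hom_\YD\big(\overline{P_\bullet(N)}_j,\,
Q^\bullet(N')^\co_j\big).
$$
The filtration is complete, $F^j=\mathbf C(N,N')$ for $j\ll0$, and
$F^j\mathbf C(N,N')$ is an exact functor of each variable.
\end{lemma}

\begin{proof}
By the formula for the inverse of (\ref{adj}), $f$ vanishes in degrees
below $j$ if and only if $f'$ does. So the $(p,q)$ term of $F^j$ is
$$
\prod_{i\geq j}\Hom_k\big((B^p\ot N)_i,(B^q\ot N')_i\big).
$$
This proves the last sentence. Next, $\overline{\Ind X}=H\ot X$ and
$(\Coind X')^\co=H\ot X'$ are the induced and coinduced Yetter-Drinfeld
modules over $H$. The first assertion now follows from (\ref{adj})
applied to $H$.
\end{proof}

By completeness, if $\coh^n(\gr^i)=0$ for all $i\geq j$, then
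$\coh^n(F^j)=0$. A cocycle of degree $n$ in $\gr^j$ is a chain map of
degree $n$, and we may pass to the induced map on homology.

\begin{defn}
The {\em symbol} is the resulting map
$$
\sigma\colon\coh^n(F^j)\longrightarrow\coh^n(\gr^j)\longrightarrow
\bigoplus_{p+q=n}\Hom_\YD\big(T_p(N)_j,C^q(N')_j\big).
$$
\end{defn}

If $\YD$ is semisimple, the second arrow is an isomorphism. This is the
case when $H$ is finite dimensional, semisimple and cosemisimple. For the
complex (\ref{ident}), the symbol of a cocycle $(f^{p,q})\in F^j$ is
induced by the restrictions of the maps $\vartheta^{\ot q}f^{p,q}$ to
$(R^p)_j$. Indeed, for $\mathbf a\in(R^p)_j$ we have
$f^{p,q}(\mathbf a_1)\cdot S(\widehat{\mathbf a}_2)=f^{p,q}(\mathbf a)$.

\subsection{A sufficient condition in all degrees}
In this subsection $F^j$ is the filtration of (\ref{ident}). Put
$j_0=\max(0,-l)$, so that $F^{j_0}$ is the whole complex.

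\begin{lemma}\label{edge}
Assume either that $H$ is finite dimensional, semisimple and
cosemisimple, or that $H$ is a group algebra and $l<0$. For $n\geq1$, the
map $\bar\pi$ in (\ref{les}) is the composite of
$\coh^n(F^{j_0})\to\coh^n(\gr^{j_0})$ with an injective map. In the first
case this injective map is the inclusion
$$
\Hom_\YD(T_n,k)_l\oplus\Hom_\YD(k,C^n)_l\subseteq
\Hom_H(T_n,k)_l\oplus\Hom^H(k,C^n)_l,
$$
where $\Hom_H$ and $\Hom^H$ denote module and comodule maps.
\end{lemma}

\begin{proof}
The subcomplex $F^{j_0+1}$ has no edge components, so the projection to
the edges factors through $\gr^{j_0}$.

Let $l<0$. Only the edge $q=0$ is nonzero. Write
$\overline P=\overline{P_\bullet(k)}_{-l}$. This is a complex of
projective objects of $\YD$, since they are induced from comodules and
$H$ is cosemisimple. The complex $Q^\bullet(k\langle-l\rangle)^\co_{-l}$
is a resolution of $k$ that starts with $\Coind_Hk=H$. Hence $\gr^{j_0}$
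is quasi-isomorphic to $\Hom_\YD(\overline P,k)$. The edge is
$\Hom_\YD(\overline P,H)=\Hom_H(\overline P,k)$, and the map between the
two is induced by the unit $k\to H$. The unit splits in $\YD$ under
either hypothesis, which proves the claim.

For $l>0$ the argument is dual, using the split surjection
$\Ind_Hk\to k$. For $l=0$ both sides of the inclusion, $\coh^n(\gr^0)$
and the cohomology of the edges all vanish.
\end{proof}

By (\ref{les}) and the lemma, for $n\geq1$ there is an exact sequence
\begin{equation}\label{cok}
\coh^n(F^{j_0})\to\coh^n(\gr^{j_0})\to\coh^{n+1}(F^{j_0+1})\to
\coker\delta^n_l\to0 .
\end{equation}

\begin{prop}\label{bound}
Let $k$ be any field, let $H$ be finite dimensional, semisimple and
cosemisimple, and let $n\geq1$. Then
$$
\dim\coker\delta^n_l\ \leq\sum_{\substack{p+q=n+1\\p,q\geq1}}
\dim\Hom_\YD(T_p,C^q)_l
$$
whenever the right side is finite. In particular, $\delta^n_l$ is
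surjective if the right side is $0$.
\end{prop}

\begin{proof}
A nonzero space $\Hom_\YD(T_{p,j},C^q_{j+l})$ has $j>j_0$ exactly when
$p,q\geq1$. So the right side is $\sum_{j>j_0}\dim\coh^{n+1}(\gr^j)$. By
completeness this bounds $\dim\coh^{n+1}(F^{j_0+1})$. Now use
(\ref{cok}).
\end{proof}

\begin{remark}
If $R$ is generated in degree $1$, $n=2$ and $l<0$, the right side is
$\dim\Hom_\YD(M,C^1)_l$. This recovers \cite[Thm.\ 4.2.3]{MW} for $k\Gamma$
semisimple. We read the hypothesis of that theorem as applying to the
spaces $M_{h,\chi,j}$ for all characters $\chi$, which is how it is used
in the proof of \cite[Lemma 4.2.2]{MW}.
\end{remark}

For infinite groups we will need the following substitute.

\begin{lemma}\label{low}
Let $k$ be any field, $H=k\Gamma$ any group algebra, $R=\Nich(V)$ and
$l<0$.
\begin{itemize}
\item[(i)] The symbol $\coh^3(F^{1-l})\to\Hom_\YD(M_{1-l},V)$ is
injective.
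\item[(ii)] If $l\leq-2$, or if $1\in\Gamma$ is not in the support of
$V$, then the map $\coh^2(\gr^{-l})\to\Hom_\YD(M_{-l},k)$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\overline{P_\bullet(k)}_j$ is a complex of projectives, Lemma
\ref{gr} gives a spectral sequence
$$
\bigoplus_{p+q=s}\Ext^r_\YD(T_{p,j},C^q_{j+l})\Longrightarrow
\coh^{r+s}(\gr^j).
$$
Its edge map sends a chain map to the induced map on homology. If $j>-l$,
a nonzero term has $p\geq2$ and $q\geq1$. If $j>1-l$, it has $q\geq2$.
Hence $\coh^3(F^{2-l})=0$ and $\coh^3(\gr^{1-l})=\Hom_\YD(M_{1-l},V)$,
which proves (i). For $j=-l$ only $q=0$ occurs. The only term of total
degree $2$ with $r>0$ is then $\Ext^1_\YD(T_{1,-l},k)$, and it vanishes
under the hypothesis of (ii).
\end{proof}

\section{Extensions of minimal modules}\label{ext}

Let $\mathcal S$ be the category of finite dimensional semisimple objects
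of $\YD$. In this section we make the following assumption.
\begin{itemize}
\item[$(*)$] The field $k$ is algebraically closed of characteristic $0$,
$H$ is a finite dimensional semisimple Hopf algebra or the group algebra
of an arbitrary group, and $R=\Nich(V)$ with $V\in\mathcal S$.
\end{itemize}
Then $\mathcal S$ is closed under tensor products. For semisimple $H$,
the whole category $\YD$ is semisimple. For a group, a finite dimensional
object of $\YD$ is semisimple if and only if it is semisimple as a
module, by the theorems of Clifford and Maschke, and Chevalley's theorem
on tensor products applies. Consequently, if all components of $N\in\Y$
lie in $\mathcal S$, so do those of $T_p(N)$ and $C^q(N)$.

\subsection{Construction of the extensions}\label{constr}

\begin{prop}\label{key}
Assume $(*)$. Let $N\in\Y$ be minimal, with components in $\mathcal S$.
There are exact sequences
$$
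0\to K\to E\to N\to0,\qquad 0\to N\to E'\to K\to0
$$
in $\Y$ with the following properties.
\begin{itemize}
\item[(i)] $K$ is minimal, with components in $\mathcal S$.
\item[(ii)] The connecting map $T_p(N)\to T_{p-1}(K)$ is injective for
$p\geq1$.
\item[(iii)] The connecting map $C^{q-1}(K)\to C^q(N)$ is surjective for
$q\geq1$.
\end{itemize}
\end{prop}

The proof occupies the rest of this section. The module $K$ will be the
first layer of a Jantzen filtration.

Let $H'=H\ot k[z^{\pm1}]$ with $z$ grouplike. Make $V$ a Yetter-Drinfeld
module over $H'$, with $z$ acting trivially and with coaction
$v\mapsto v_{-1}z\ot v_0$. This does not change $R$. The element $z$ is
central in $B'=R\#H'$, and $B'/(z-1)=B$. A Yetter-Drinfeld module over
$B'$ on which $z$ acts trivially is thus a Yetter-Drinfeld module over
$B$, with the same $R$-module and $R$-comodule structures.

Let $Y$ be a finite dimensional Yetter-Drinfeld module over $H'$, placed
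in degree $1$. The part of $\Nich(V\oplus Y)\#H'$ that has degree one in
$Y$ is the Hopf bimodule $B'YB'$. Its right coinvariants form a graded
Yetter-Drinfeld module $L(Y)=(\ad R)(Y)$ over $B'$. An element of
$L(Y)^\co$ is primitive in $\Nich(V\oplus Y)$, so $L(Y)^\co=Y$ and $L(Y)$
is minimal. Like the Nichols algebra functor, $L$ preserves injections
and surjections.

Now let $Y\in\mathcal S$, with $z$ acting trivially and with its given
coaction. By Lemma \ref{extend}, the module $N$ in the proposition is a
direct sum of shifts of such modules $L(Y)$, and the sum is finite in
each degree. We may therefore assume that $N=L(Y)$.

Let $\widetilde Y=Y\ot k^2$, where $z$ acts on $k^2$ by a unipotent
Jordan block. The exact sequence $0\to Y\to\widetilde Y\to Y\to0$ gives a
complex
$$
N\xrightarrow{\ \alpha\ }L(\widetilde Y)\xrightarrow{\ \beta\ }N
$$
with $\alpha$ injective and $\beta$ surjective. Define
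$$
E=\coker\alpha,\qquad E'=\ker\beta,\qquad K=\ker\beta/\im\alpha .
$$
On $L(\widetilde Y)$ we have $z-1=\alpha\beta$, because both sides are
$R$-linear and they agree on $\widetilde Y$. So $z$ acts trivially on
$E$, $E'$ and $K$, and we have the two exact sequences in $\Y$. Since $E$
is a quotient of $R\ot Y$, the components of $K$ lie in $\mathcal S$.

The module $K$ vanishes in degrees below $2$, and so do $T_p(N)$ and
$C^q(N)$ for $p,q\geq1$. It remains to prove the following for each
$n\geq2$.
\begin{itemize}
\item[(a)] $T_p(E)_n\to T_p(N)_n$ is zero for all $p$.
\item[(b)] $C^q(N)_n\to C^q(E')_n$ is zero for all $q$.
\item[(c)] $K^\co_n\to\overline K_n$ is bijective.
\end{itemize}
These conditions depend only on the braided vector space $U=V\oplus Y$
with its decomposition, and they are insensitive to field extension. If
$H=k\Gamma$, we may replace $\Gamma$ by the subgroup generated by the
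support of $U$. This subgroup is normal and finitely generated, and $U$
remains semisimple over it. All the data are then defined over a
countable algebraically closed field. So we assume from now on that
$k=\CC$, and we fix $n\geq2$.

\subsection{Translation to perverse sheaves}
Stratify $\Sym^n\CC$ by the multiplicities of divisors. Let $Z\simeq\CC$
be the closed stratum, and let $i$ be the inclusion of the origin. The
open stratum has the braid group as its fundamental group. A braided
vector space $U$ thus defines a local system $\mathcal L(U)$ on it, with
fibre $U^n$. The usual twist by the sign character will play no role. We
use the following theorem of Kapranov and Schechtman. Parts (ii) and
(iii) are in \cite[\S3.3]{KS}, and (i) describes the Cousin complex of
\cite[\S4]{KS} by which the functor is defined.

\begin{thm}[Kapranov-Schechtman]\label{KS}
There is a functor $A\mapsto\F_n(A)$ from connected graded bialgebras
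with finite dimensional components in the category of Yetter-Drinfeld
modules over $H'$ to perverse sheaves on the stratified space
$\Sym^n\CC$, with the following properties, all natural in $A$ or $U$.
\begin{itemize}
\item[(i)] $\F_n(A)$ is a finite complex whose terms are direct sums of
derived direct images of sheaves on locally closed subsets that do not
depend on $A$. The stalk of each of these sheaves at a divisor with
multiplicities $m_1,\ldots,m_r$ is $A_{m_1}\ot\cdots\ot A_{m_r}$.
\item[(ii)] $\coh^{-p}(i^*\F_n(A))=\Tor_p^A(k,k)_n$ and
$\coh^q(i^!\F_n(A))=\Cotor^q_A(k,k)_n$.
\item[(iii)] $\F_n(\Nich(U))$ is the intersection complex
$\IC(\mathcal L(U))$.
\end{itemize}
\end{thm}

We need a version for modules. Let $G$ be a positively graded
Yetter-Drinfeld module over $B'$ with finite dimensional components. The
$H'$-coinvariants of the biproduct $T(G)\#B'$ form a connected graded
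bialgebra $A(G)=T(G)\#R$. It has a second grading by the tensor degree in
$G$. Let $\F(G)$ be the summand of $\F_n(A(G))$ of degree one in $G$. By
Theorem \ref{KS}(i), $\F$ is an exact functor, and $\F(G)$ is supported
on $Z$ if $G$ vanishes in degrees below $n$.

The part of $A(G)$ of degree one in $G$ is $G\ot R$. It is a free right
$R$-module, and $(G\ot R)\ot_Rk=G$ as left $R$-modules. The corresponding
part of the bar complex of $A(G)$ is the two-sided bar complex of
$G\ot R$, shifted by one. The same holds for comodules and cobar
complexes. Theorem \ref{KS}(ii) therefore gives
\begin{equation}\label{stalk}
\coh^{-p-1}(i^*\F(G))=T_p(G)_n,\qquad
\coh^{q+1}(i^!\F(G))=C^q(G)_n .
\end{equation}

\begin{lemma}\label{translate}
Conditions {\rm(a), (b), (c)} are respectively equivalent to the
following.
\begin{itemize}
\item[(a$'$)] $\F(E)\to\F(N)$ induces zero on the cohomology of $i^*$.
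\item[(b$'$)] $\F(N)\to\F(E')$ induces zero on the cohomology of $i^!$.
\item[(c$'$)] The largest subobject of $\F(K)$ supported on $Z$ maps
isomorphically to its largest quotient supported on $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
The first two equivalences follow from (\ref{stalk}). For the third, let
$K'=RK_n^\co$ and $K''=K/RK_{<n}$. These are a subobject and a quotient
of $K$. Both vanish in degrees below $n$, and $K'_n=K_n^\co$,
$K''_n=\overline K_n$. So $\F(K')$ and $\F(K'')$ are supported on $Z$.
The largest subobject of $\F(K)$ supported on $Z$ is constant, with
costalk $\coh^1(i^!\F(K))=K_n^\co$, and hence it equals $\F(K')$. The
largest such quotient is constant, with stalk
$\coh^{-1}(i^*\F(K))=\overline K_n$, and hence it equals $\F(K'')$. The
map between them has stalk $K'_n\to K''_n$.
\end{proof}

We now identify these sheaves. Let $X=\CC\times\Sym^{n-1}\CC$, let
$\pi\colon X\to\Sym^n\CC$ be the finite map given by addition of
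divisors, and let $X^\circ$ be the preimage of the open stratum. Put
$$
f(y,\{x_1,\ldots,x_{n-1}\})=\prod_{s}(y-x_s).
$$
The part of $\mathcal L(V\oplus Y)$ of degree one in $Y$ is
$\pi_*\mathcal L$, where $\mathcal L$ is a local system on $X^\circ$ with
fibre $Y\ot V^{n-1}$.

If $Y$ is replaced by $\widetilde Y$, the braiding $c_{V,Y}$ acquires a
factor $z$, and the other braidings do not change. In a loop in $X^\circ$
the marked strand returns to its position, so the signed numbers of
crossings $c_{V,Y}$ and $c_{Y,V}$ are equal. Their common value is the
winding number of $f$. Hence $\mathcal L$ is replaced by
$\mathcal L\ot f^*J$, where $J$ is the indecomposable unipotent local
system of rank two on $\CC^\times$.

The natural map $A(L(Y))\to\Nich(V\oplus Y)$ is bijective in degrees zero
and one in $Y$, and likewise for $\widetilde Y$. The functor $\pi_*$ is
exact on perverse sheaves and commutes with intermediate extension. By
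Theorem \ref{KS}(i) and (iii), $\F$ therefore takes the complex
$N\to L(\widetilde Y)\to N$ to the direct image of
$$
\mathcal I\to\widetilde{\mathcal I}\to\mathcal I,\qquad
\mathcal I=\IC(\mathcal L),\quad
\widetilde{\mathcal I}=\IC(\mathcal L\ot f^*J).
$$
Put $\mathcal E=\widetilde{\mathcal I}/\mathcal I$,
$\mathcal E'=\ker(\widetilde{\mathcal I}\to\mathcal I)$ and
$\mathcal K=\mathcal E'/\mathcal I$. By exactness, their direct images
are $\F(E)$, $\F(E')$ and $\F(K)$. Since $\pi^{-1}(0)=\{0\}$, stalks and
costalks at the origin may be computed on $X$. We write $i$ also for the
inclusion of the origin in $X$.

\subsection{Weights}
Call a local system {\em of Hodge type} if it is a direct summand of a
finite sum of complexified polarizable rational variations of Hodge
structure with quasi-unipotent monodromy at infinity. This class contains
the local systems with finite monodromy. It is closed under duals, and
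under direct and inverse images along finite \'etale maps.

We use the following facts on algebraic mixed Hodge modules
\cite{Sa1,Sa2}.
\begin{itemize}
\item The intersection complex of such a variation underlies a pure Hodge
module, and the perverse sheaf underlying a pure Hodge module is
semisimple.
\item The functor $i^*$ does not raise weights, and $R\Gamma$ does not
lower them.
\item If $\mathcal I$ is pure of weight $w$, then the weight filtration
on the perverse sheaf $\psi\mathcal I$ of unipotent nearby cycles along
$f$ is the monodromy filtration centred at $w-1$.
\end{itemize}

\begin{lemma}\label{weights}
If $\mathcal L$ is of Hodge type, then {\rm(a$'$), (b$'$), (c$'$)} hold.
\end{lemma}

\begin{proof}
The constructions of $\mathcal I,\mathcal E,\mathcal E',\mathcal K$ make
sense for any local system on $X^\circ$, and they are additive. So we may
assume that $\mathcal I$ underlies a pure Hodge module, say of weight
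$w$.

Let $\jmath$ be the affine open embedding of $\{f\neq0\}$ in $X$, and let
$\mathcal P=\jmath^*\mathcal I$. Then $\mathcal I=\jmath_{!*}\mathcal P$
and $\widetilde{\mathcal I}=\jmath_{!*}(\mathcal P\ot f^*J)$. For any
perverse sheaf or mixed Hodge module $\mathcal Q$ on $\{f\neq0\}$, the
kernel of $\jmath_!\mathcal Q\to\jmath_{!*}\mathcal Q$ is naturally the
kernel of the logarithm of monodromy on $\psi\mathcal Q$. Let $\nu$ be
this logarithm on $\psi\mathcal P$, and let $\mathcal A=\ker\nu$.

On $\psi(\mathcal P\ot f^*J)=\psi\mathcal P\oplus\psi\mathcal P$, the
logarithm of monodromy is $(a,b)\mapsto(\nu a+b,\nu b)$ for a suitable
basis of $J$. The projection to $\psi\mathcal P$ is $(a,b)\mapsto b$, and
it maps the kernel of this operator onto
$\mathcal A'=\ker\nu\cap\im\nu$. Since $\jmath_!$ is exact, we obtain
$$
\mathcal I=\jmath_!\mathcal P/\mathcal A,\qquad
\mathcal E=\jmath_!\mathcal P/\mathcal A',\qquad
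\mathcal K=\mathcal A/\mathcal A'.
$$
By the definition of the monodromy filtration, $\mathcal A$ has weights
at most $w-1$, and $\mathcal A'$ is its part of weight at most $w-2$
(compare \cite{BB}). So $\mathcal K$ is pure. Then $\pi_*\mathcal K$ is
pure, hence semisimple, and (c$'$) follows.

Since $f(0)=0$, we have $i^*\jmath_!\mathcal P=0$. Thus
$\coh^m(i^*\mathcal E)\simeq\coh^{m+1}(i^*\mathcal A')$ has weights at
most $w+m-1$. On the other hand, dilation contracts $X$ to the origin,
and the cohomology sheaves of $\mathcal I$ are locally constant on its
orbits. So the restriction
$\coh^m(X,\mathcal I)\to\coh^m(i^*\mathcal I)$ is an isomorphism, and
$\coh^m(i^*\mathcal I)$ has weights at least $w+m$. The morphism of mixed
Hodge structures $\coh^m(i^*\mathcal E)\to\coh^m(i^*\mathcal I)$ must
therefore vanish. This is (a$'$).

As $J$ is self-dual, (b$'$) is the Verdier dual of (a$'$) for the dual of
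$\mathcal L$.
\end{proof}

Suppose that $H=k\Gamma$ and that $\Gamma$ acts on $U$ through a finite
group. On a product of $\Gamma$-homogeneous components of $U^n$, a braid
acts by a permutation of the factors followed by an element of
$\Gamma\times\cdots\times\Gamma$. There are finitely many such maps, so
$\mathcal L$ has finite monodromy. This proves Proposition \ref{key} for
finite groups.

Suppose that $H$ is semisimple. Then $\mathcal S$ is a braided fusion
category. Godfard \cite{Go1,Go2} proved that for simple objects of such a
category, the local systems
$\Hom(U_0,U_1\ot\cdots\ot U_n)$ on the ordered configuration space carry
polarizable variations of Hodge structure defined over a CM field. Their
monodromy about the boundary divisors is finite. So they are of Hodge
type, and hence so is $\mathcal L$. This proves Proposition \ref{key} for
semisimple $H$.

\subsection{Infinite groups}
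It remains to treat $H=k\Gamma$, with $\Gamma$ generated by the support
of $U$. Here $\mathcal L$ need not be of Hodge type. We reduce to finite
monodromy by a Galois argument of the kind used for cohomology jump loci
in \cite{EK}.

The centre $\Gamma_0$ of $\Gamma$ is the kernel of the action on the
support of $U$. It thus has finite index $d$, and it is finitely
generated. Decompose $V$ and $Y$ to get $U=\bigoplus_{s\in I}U_s$, where
$U_s$ is supported on the conjugacy class of an element $g_s$, and
$\Gamma_0$ acts on $U_s$ by a character $\chi_s$. Choose a character
$\eta_s$ of $\Gamma_0$ such that $\eta_s^d\chi_s^{-1}$ has finite order.
Let $\tau_s$ be the composite of $\eta_s$ with the transfer
$\Gamma\to\Gamma_0$, so that $\tau_s=\eta_s^d$ on $\Gamma_0$.

If the action on each $U_s$ is twisted by $\tau_s^{-1}$, then $\Gamma$
acts through a finite group. Let $c^0$ be the resulting braiding. For
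$\q\in(\CC^\times)^{I\times I}$, let $c^\q$ be the braiding that equals
$q_{st}c^0$ on $U_s\ot U_t$. It is realized over $\Gamma\times\ZZ^I$, so
the constructions above and Lemma \ref{translate} apply to it. The
original braiding is $c^\q$ with $q_{st}=\tau_t(g_s)$. The next lemma
therefore completes the proof of Proposition \ref{key}.

\begin{lemma}
Conditions {\rm(a), (b), (c)} hold for $c^\q$, for every $\q$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of $\q$ for which one of them fails. The
components of a Nichols algebra are the images of the quantum
symmetrizers. So the conditions are statements of linear algebra about
finitely many matrices whose entries are Laurent polynomials in $\q$, and
$\Sigma$ is constructible.

Let $\mathcal L_\q$ be the local system attached to $c^\q$. It is a
direct sum, over the multidegrees in $\ZZ^I$, of direct images from
configuration spaces of points coloured by $I$. On each of these spaces
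the local system is the tensor product of two factors. The first has
finite monodromy and does not depend on $\q$. The second has rank one. It
is the pullback, along the discriminants and resultants, of the local
system on a torus with monodromies $q_{ss}$ and $q_{st}q_{ts}$. In
particular, Lemma \ref{weights} shows that $\Sigma$ contains no point of
finite order.

Suppose that $\q\in\Sigma$. By Cassels' embedding theorem \cite{Ca},
there are a prime $\ell$ and an isomorphism of the coefficient field
$\CC$ with $\overline{\mathbb Q}_\ell$ under which all $q_{st}$ lie in
$\ZZ_\ell^\times$. Then $J$ and all $\mathcal L_{\q^m}$ are lisse
$\ell$-adic sheaves, and (a$'$), (b$'$), (c$'$) can be tested in the
\'etale topology \cite[\S6.1]{BBD}. All our varieties and maps are
defined over $\mathbb Q$, and every conjugate of $J$ by an automorphism
of the ground field $\CC$ is isomorphic to $J$. So these conditions are
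unchanged when $\mathcal L_\q$ is replaced by a conjugate.

The automorphisms of $\CC$ over a suitable number field fix the
isomorphism classes of the factors with finite monodromy. They act on the
fundamental group of a torus through the cyclotomic character, whose
image is an open subgroup of $\widehat\ZZ^\times$. Choose $e>0$ divisible
by $\ell(\ell-1)$ such that this image contains all units congruent to
$1$ modulo $e$. Given an integer $m\equiv1\pmod e$, the image contains
the unit that equals $m$ at the primes dividing $e$ and $1$ at all other
primes. Hence $\mathcal L_{\q^m}$ is a conjugate of $\mathcal L_\q$, and
$\q^m\in\Sigma$.

The Zariski closure of these points $\q^m$ is a union of components of
the closure of the group generated by $\q$. Points of finite order are
therefore dense in it. Being constructible, $\Sigma$ contains a dense
open subset of this closure, and so it contains a point of finite order.
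This is a contradiction.
\end{proof}

\section{A necessary and sufficient condition for surjectivity of the
connecting homomorphism}

\subsection{Every morphism is a symbol}

\begin{lemma}\label{lift}
Assume $(*)$. Let $N,N'\in\Y$ be minimal, with components in
$\mathcal S$. For all $n$ and $j$, the symbol
$$
\sigma\colon\coh^n(F^j\mathbf C(N,N'))\to
\bigoplus_{p+q=n}\Hom_\YD\big(T_p(N)_j,C^q(N')_j\big)
$$
is surjective.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $N$ and $N'$ at once. Let
$\phi\colon T_p(N)_j\to C^q(N')_j$ be a morphism, with $p+q=n$.

If $n=0$, then $\phi$ is a map $N^\co_j\simeq\overline N_j\to N'^\co_j$.
Extend it by zero in the other degrees, and then to a morphism $N\to N'$
by Lemma \ref{extend}. This morphism vanishes in degrees below $j$. The
composite $P_0(N)\to N\to N'\to Q^0(N')$ is a cocycle in $F^j$ with
symbol $\phi$.

Suppose that $p\geq1$. Take $0\to K\to E\to N\to0$ from Proposition
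\ref{key}, with connecting map $\kappa$. Since
$\kappa\colon T_p(N)_j\to T_{p-1}(K)_j$ is an injection in $\mathcal S$,
we can write $\phi=\phi'\kappa$. By induction, $\phi'$ is the symbol of a
cocycle $f\in F^j\mathbf C(K,N')$. By Lemma \ref{gr}, $f$ extends to a
cochain $\tilde f\in F^j\mathbf C(E,N')$. Its coboundary
$g=d\tilde f\pm\tilde fd$ vanishes on $P_\bullet(K)$, and so it is a
cocycle in $F^j\mathbf C(N,N')$. Let $x$ be a cycle in
$\overline{P_\bullet(N)}_j$, and lift it to
$\tilde x\in\overline{P_\bullet(E)}_j$. Then $d\tilde x$ represents
$\kappa[x]$, and $g(x)=d\tilde f(\tilde x)\pm f(d\tilde x)$. Hence
$\sigma(g)=\pm\phi'\kappa=\pm\phi$.

Suppose finally that $q\geq1$. Apply Proposition \ref{key} to $N'$ to get
$0\to N'\to E'\to K\to0$, with connecting map $\kappa'$. This time
$\phi=\kappa'\phi'$ for some
$\phi'\colon T_p(N)_j\to C^{q-1}(K)_j$. Choose a cocycle
$f\in F^j\mathbf C(N,K)$ with symbol $\phi'$, and lift it to
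$\tilde f\in F^j\mathbf C(N,E')$. Its coboundary $g$ lies in
$F^j\mathbf C(N,N')$. For a cycle $x$, the element
$g(x)=\pm d\tilde f(x)$ represents $\pm\kappa'[f(x)]$. Hence
$\sigma(g)=\pm\phi$.
\end{proof}

\subsection{The kernel and cokernel}
We can now prove the main theorem.

\begin{thm}\label{main}
Let $k$ be algebraically closed of characteristic $0$, let $H$ be a
finite dimensional semisimple Hopf algebra, and let $V$ be a finite
dimensional Yetter-Drinfeld module over $H$. Let $B=\Nich(V)\#H$, of
finite or infinite dimension, and let $l\in\ZZ$.
\begin{itemize}
\item[(i)] For all $n\geq0$,
$$
\coh^n_b(B)_l\simeq\bigoplus_{p+q=n}\Hom_\YD(T_p,C^q)_l .
$$
\item[(ii)] For all $n\geq1$, the domain of $\delta^n_l$ is
$\Hom_H(T_n,k)_l\oplus\Hom^H(k,C^n)_l$, and
\begin{align*}
\ker\delta^n_l&=\Hom_\YD(T_n,k)_l\oplus\Hom_\YD(k,C^n)_l,\\
\coker\delta^n_l&\simeq
\bigoplus_{\substack{p+q=n+1\\p,q\geq1}}\Hom_\YD(T_p,C^q)_l .
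\end{align*}
\item[(iii)] The map $\delta^n_l$ is surjective if and only if no simple
Yetter-Drinfeld module occurs in both $T_{p,j}$ and $C^q_{j+l}$, for any
$j$ and any $p,q\geq1$ with $p+q=n+1$.
\end{itemize}
In particular, $\coker\delta^2_l\simeq\Hom_\YD(M_{1-l},V)$ for all $l<0$.
\end{thm}

\begin{proof}
Since $\YD$ is semisimple, for the complex (\ref{ident}) we have
$$
\coh^n(\gr^j)=\bigoplus_{p+q=n}\Hom_\YD(T_{p,j},C^q_{j+l}).
$$
By Lemma \ref{lift}, there are linear maps that lift each $\coh^n(\gr^j)$
to cocycles in $F^j$. Their sum is a filtered chain map
$\prod_{i\geq j}\coh^*(\gr^i)\to F^j$, where the source has zero
differential. It is a quasi-isomorphism on associated graded complexes,
and hence a quasi-isomorphism by completeness. Taking $j=j_0$ gives (i).

The map $\coh^n(F^{j_0})\to\coh^n(\gr^{j_0})$ is surjective. So Lemma
\ref{edge} identifies $\im\bar\pi=\ker\delta^n_l$ as claimed, and
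(\ref{cok}) gives
$$
\coker\delta^n_l\simeq\coh^{n+1}(F^{j_0+1})\simeq
\prod_{j>j_0}\coh^{n+1}(\gr^j).
$$
These are exactly the terms with $p,q\geq1$. This proves (ii), and (iii)
follows. For the last statement, $T_1=C^1=V$ lies in degree $1$, and
$C^2$ lies in degrees at least $2$.
\end{proof}

\begin{thm}\label{groups}
Let $k$ be algebraically closed of characteristic $0$, let $\Gamma$ be
any group, and let $V$ be a finite dimensional semisimple Yetter-Drinfeld
module over $k\Gamma$. Let $B=\Nich(V)\#k\Gamma$. Then
$$
\coker\delta^2_l\simeq\Hom_\YD(M_{1-l},V)
$$
for all $l\leq-2$. The same holds for $l=-1$ if $1\in\Gamma$ is not in
the support of $V$.
\end{thm}

\begin{proof}
By Lemmas \ref{low}(ii) and \ref{lift}, the map
$\coh^2(F^{-l})\to\coh^2(\gr^{-l})$ is surjective. So
$\coker\delta^2_l\simeq\coh^3(F^{1-l})$ by (\ref{cok}). The symbol maps
this space isomorphically to $\Hom_\YD(M_{1-l},V)$, by Lemmas
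\ref{low}(i) and \ref{lift}.
\end{proof}

\subsection{Necessity of the hypotheses}\label{sharp}
One might hope that Theorem \ref{main}(iii) holds for every graded Hopf
algebra generated in degrees $0$ and $1$. The following examples show
that it does not, and we have no formula for the cokernel in that
generality. The first two use the fact that $\Hb^1(B)$ is the space of
maps that are both derivations and coderivations.

\begin{example}[$R$ is not a Nichols algebra]
Let $H=k$, of characteristic $0$. Let $R$ be the enveloping algebra of
the Heisenberg Lie algebra, with its two generators in degree $1$. Then
$\Hom(T_1,C^1)_1$ has dimension $2$. But every derivation of degree $1$
of this Lie algebra is inner, so $\delta^1_1$ is surjective.
\end{example}

\begin{example}[$\Gamma$ is infinite]
Let $\Gamma=\langle g\rangle$ be infinite cyclic, and let $V$ be one
dimensional with support $\{g\}$. Then $\Hom_\YD(T_1,C^1)_0=k$. The space
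$\Hb^1(B)_0$ is spanned by the derivation that multiplies $B_j$ by $j$.
Up to sign, this is the image under $\delta$ of the derivation $B\to k$
with $g\mapsto1$ and $V\mapsto0$. So $\delta^1_0$ is surjective.
\end{example}

The other two examples concern $\delta^2_{-1}$ for
$B=\Nich(V)\#k\Gamma$, and they share an argument. In both, $V$ is the
direct sum of four subobjects, which contain elements $x,w,y,u$
respectively. This gives a $\ZZ^4$-grading. The element $r=wy-yw$ is a
relation, and there is a homogeneous morphism $\phi\colon M_2\to V$ with
$\phi(r)=u$. We will show that $\phi$ is not a symbol. By (\ref{cok}) and
Lemma \ref{low}(i), it then follows that
\begin{equation}\label{strict}
\dim\coker\delta^2_{-1}<\dim\Hom_\YD(M_2,V).
\end{equation}

Suppose that $\phi$ is the symbol of a cocycle in $F^2$, which we may
take to be $\ZZ^4$-homogeneous. It defines a deformation $B_t$ of $B$
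over $k[t]/(t^2)$ whose operations are unchanged in total degrees $0$ and
$1$. So there is an algebra map $\mu\colon T(V)\#k\Gamma\to B_t$ that
respects comultiplication. The element $\mu(r)\in tu\,k\Gamma$ is skew
primitive of the same type as $r$, and $\vartheta\mu(r)=tu$. Hence
$\mu(r)=tu$.

Let $\xi$ be the linear form with $\xi(x\gamma)=1$ for $\gamma\in\Gamma$
that vanishes in all other multidegrees. The operators
$D=(\xi\ot1)\Delta$ and $D'=(1\ot\xi)\Delta$ commute with $\mu$. Write
$v_m=(\ad x)^m(v)$. Then $D'$ kills all products of elements $v_m$ with
$v$ in the three summands other than $kx$. In each example we give a
homogeneous combination $s$ of such products which is zero in $\Nich(V)$
and has $\mu(Ds)\neq0$. Then $\mu(s)=ts'$, where $s'\neq0$ and $D's'=0$.
We get a contradiction by checking that $D'$ is injective in the
multidegree of $s'$.

\begin{example}[characteristic $2$]
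Let $k$ have characteristic $2$, and let $\omega\in k$ have order $3$.
Let $\Gamma=(\ZZ/3)^2$, let $\chi,\chi'$ be a basis of its character
group, and let $g$ satisfy $\chi(g)=\chi'(g)=\omega$. Let $x,w,y,u$ be a
basis of $V$, with $\Gamma$-degrees $g,1,1,1$ and characters
$\chi,\chi,\chi',\chi\chi'$. The space $M_2$ is spanned by the squares
and commutators of $w,y,u$, so $\Hom_\YD(M_2,V)=k\phi$. Put
$$
s=wy_2+w_1y_1+\omega^2y_1w_1+\omega y_2w .
$$
For $v\in\{w,y\}$ we have $Dv_1=\omega^2v$ and $Dv_2=v_1$. Also
$D(ab)=D(a)b+\omega^maD(b)$ if $a$ has degree $m$ in $x$. This gives
$$
Ds=w_1y+\omega wy_1+y_1w+\omega yw_1=(\ad x)(r).
$$
The left skew derivative of $s$ with respect to $w$ is
$(1+\omega^3)y_2=0$, and those with respect to $y$ and $u$ also vanish.
So $s=0$ in $\Nich(V)$, while $\mu(Ds)=tu_1\neq0$. Since $u_2=0$ in
$\Nich(V)$, the element $s'$ lies in $(ku_1x+kux^2)k\Gamma$. There $D'$
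is injective, as $D'(u_1x)=u_1g$ and $D'(ux^2)=(1+\omega)uxg$. By
(\ref{strict}), $\delta^2_{-1}$ is surjective although
$\Hom_\YD(M_2,V)\neq0$.
\end{example}

\begin{example}[$V$ is not semisimple]
Let $k$ have characteristic $0$, and let $\Gamma$ be free abelian on
$g,h,a$. Let $x,w,y,y',u$ be a basis of $V$, with $\Gamma$-degrees
$g,h,a,a,ha$. Let $g$ act by $-1$ on $x,w,y,y'$ and fix $u$. Let $a$ act
trivially. Let $h$ fix $x,w,y,u$ and send $y'$ to $y'+y$. The part of
$M_2$ of $\Gamma$-degree $ha$ is $kr$, so $\phi$ exists. Put
$$
s=w_1y'+y'w_1+yw_1-wy'_1-y'_1w-\tfrac12(wy_1+y_1w).
$$
The component of its braided coproduct in $V\ot V^2$ is $-x\ot r$. So
$s=0$ in $\Nich(V)$, and $\mu(Ds)=-tu$. Since $xu=ux$ in $\Nich(V)$, the
element $s'$ lies in $ux\,k\Gamma$, where $D'$ is injective. So
(\ref{strict}) holds, and Theorem \ref{groups} fails for this $V$.
\end{example}

\section{Applications to finite dimensional pointed Hopf algebras}
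\label{apps}

In this section $k$ is algebraically closed of characteristic $0$,
$\Gamma$ is a finite group, $R=\Nich(V)\neq k$ is finite dimensional, and
$B=R\#k\Gamma$.

\subsection{Cohomology of the Drinfeld double}
For a simple object $S$ of $\YD$, let
$m_S(t)=\sum_p[T_p:S]\,t^p$ be the series of its multiplicities.

\begin{thm}\label{finite}
With this notation,
$$
\sum_n\dim\coh^n_h(D(B),k)\,t^n=\sum_Sm_S(t)^2 .
$$
The map $\delta^n_0$ is not surjective for any odd $n$. The sums
$b(n)=\sum_{p\leq n}\dim\coh^p_h(R,k)$ and
$d(n)=\sum_{p\leq n}\dim\coh^p_h(D(B),k)$ satisfy
$$
d(n)\leq b(n)^2\leq|\Gamma|^2\,d(2n).
$$
\end{thm}

\begin{proof}
We first show that $T_p\simeq C^p$ as graded objects of $\YD$. We may
assume that $k=\CC$. Choose a $\Gamma$-invariant inner product on $V$ for
which the homogeneous components are orthogonal. The braiding is then
unitary. The adjoint of the quantum symmetrizer
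$\Omega=\sum_{w}c_w$ is $\sum_wc_w^{-1}=c_{w_0}^{-1}\Omega$, where $w_0$
is the longest permutation. Hence $\im\Omega=(\ker\Omega)^\perp$.

As an algebra, $R$ is $T(V)/\ker\Omega$. As a coalgebra it is
$\im\Omega$ with deconcatenation, which is adjoint to concatenation. So
the cobar complex of $R$ is the Hermitian dual of its bar complex. A
finite dimensional object of $\YD$ is isomorphic to its Hermitian dual,
and the claim follows.

The series is now given by Theorem \ref{main}(i). Since $R$ is a local
Frobenius algebra different from $k$, every $T_p$ is nonzero. By Theorem
\ref{main}(ii), $\coker\delta_0^{2p-1}$ contains a copy of
$\End_\YD(T_p)_0\neq0$. The first inequality is immediate from the
series. For the second, let $X=\bigoplus_{p\leq n}T_p$. The
Cauchy-Schwarz inequality and $\sum_S(\dim S)^2=|\Gamma|^2$ give
$(\dim X)^2\leq|\Gamma|^2\dim\End_\YD(X)\leq|\Gamma|^2d(2n)$.
\end{proof}

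\begin{remark}
The cohomology of the Drinfeld double is unchanged by cocycle
deformation. Every finite dimensional pointed Hopf algebra over $k$ with
abelian group of grouplike elements is a cocycle deformation of some
$\Nich(V)\#k\Gamma$ \cite{AG}. So the series above also gives the
untruncated bialgebra cohomology of all of these Hopf algebras.
\end{remark}

\subsection{The Hopf algebras $u(\mathcal D,0,0)$}
Let $\mathcal D=(\Gamma,(g_i),(\chi_i),(a_{ij}))$ be a datum of finite
Cartan type, and let $B=u(\mathcal D,0,0)$ \cite{AS}. We use the notation
of \cite[\S5]{MW}. Thus $\Phi^+$ is the set of positive roots and $W$ is
the Weyl group. Each $\beta$ in the root lattice determines
$g_\beta\in\Gamma$ and $\chi_\beta\in\widehat\Gamma$. The order of
$\chi_i(g_i)$ on a component $J$ of the Dynkin diagram is $N_J$, also
written $N_\alpha$ for a root $\alpha$ of $J$. It is odd, and prime to
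$3$ in type $G_2$.

Let $\rho$ be half the sum of the positive roots, let $\ell$ be the
length function of $W$, and put
$$
\Lambda=\{\beta\mid g_\beta=1,\ \chi_\beta=\ep\}.
$$
For $a\in\mathbb N^{\Phi^+}$, put $|a|=\sum a_\alpha$ and
$[a]=\sum a_\alpha N_\alpha\alpha$. Let $\Theta(n,l)$ be the set of
triples $(w,a,b)\in W\times\mathbb N^{\Phi^+}\times\mathbb N^{\Phi^+}$
such that $2(\ell(w)+|a|+|b|)=n$ and $[b]-[a]$ is an element of $\Lambda$
of height $l$.

\begin{thm}\label{cartan}
Assume that each $N_J$ exceeds the Coxeter number of $J$ and is prime to
the determinant of its Cartan matrix. Let $n\geq1$.
\begin{itemize}
\item[(i)] $\dim\coh^n_b(B)_l=|\Theta(n,l)|$.
\item[(ii)] The dimension of $\coker\delta^n_l$ is the number of triples
in $\Theta(n+1,l)$ for which neither $(w,a)$ nor $(w,b)$ is $(1,0)$. In
particular, $\delta^n_l$ is surjective for all even $n$.
\item[(iii)] The rank of $\delta^n_l$ is the number of pairs $(w,a)$ with
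$\ell(w)+2|a|=n$ such that $\beta=\rho-w\rho+[a]$ has height $|l|$ and
$$
\chi_\beta=\ep,\ g_\beta\neq1\ \text{ if }l<0,\qquad
g_\beta=1,\ \chi_\beta\neq\ep\ \text{ if }l>0 .
$$
\end{itemize}
The dimension of $\Hb^n(B)_l$ is the sum of the numbers in {\rm(ii)} and
{\rm(iii)}.
\end{thm}

\begin{proof}
Up to twisting by a two-cocycle on the root lattice, both $R$ and its
graded dual are tensor products of positive parts of small quantum
groups. Twisting does not change multigraded Betti numbers. Under our
hypothesis on the $N_J$, these numbers are known \cite{GK,DNN}: both
$T_p$ and $C^p$ have a basis indexed by the pairs $(w,a)$ with
$\ell(w)+2|a|=p$, the basis element having multidegree $\rho-w\rho+[a]$.
An element of multidegree $\beta$ spans the simple object of $\YD$ given
by $(g_\beta,\chi_\beta)$. So (iii) follows from Theorem \ref{main}(ii).

The pairs $(w,a)$ and $(w',b)$ give isomorphic simple objects exactly
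when $\beta=w\rho-w'\rho+[b]-[a]$ lies in $\Lambda$. Suppose that it
does. The Cartan condition gives
$$
\chi_i(g_i)^{\langle\beta,\alpha_i^\vee\rangle}
=\chi_i(g_\beta)\chi_\beta(g_i)=1
$$
for all $i$. So the $J$-component of $w\rho-w'\rho$ is divisible by $N_J$
in the weight lattice. By the hypothesis on the determinant, it is
divisible by $N_J$ in the root lattice. We have
$0<\langle\rho,\alpha^\vee\rangle<N_\alpha$ for all $\alpha\in\Phi^+$, so
$\rho$ has trivial stabilizer in the corresponding affine Weyl group.
Hence $w=w'$. Now (i) and (ii) follow from Theorem \ref{main}.
\end{proof}

For $n=2$ and $l<0$, the pairs in (iii) with $w=1$ correspond to the root
vector cocycles of \cite[Thm.\ 6.2.7]{MW}. Those in which $w$ is a
product of two commuting simple reflections correspond to the linking
cocycles. If all $N_\alpha\alpha$ lie in $\Lambda$, then (i) gives the
Poincar\'e series
$\sum_wt^{2\ell(w)}/(1-t^2)^{2|\Phi^+|}$. This is the series of the ring
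of functions on the nilpotent cone, in agreement with \cite{GK}. The
restriction on the $N_J$ serves only to make the count explicit. For
many other braidings of diagonal type, the Betti numbers needed in
Theorem \ref{main} can be found by the algorithm of \cite{SW}.

\subsection{A nonabelian example}
Let $\Gamma=S_3$, and let $V$ be the simple Yetter-Drinfeld module given
by the transpositions and the sign character. Then $R$ is the
Fomin-Kirillov algebra of dimension $12$. By \c{S}tefan and Vay
\cite{SV}, $\coh^*_h(R,k)$ is a polynomial ring over the quadratic dual
$R^!$ in one invariant variable of degree $4$.

The algebra $R^!$ has generators $a,b,c$ and relations $ab=bc=ca$ and
$ba=cb=ac$. A basis in degree $p\geq1$ consists of $a^p,b^p,c^p$ together
with one monomial for each element of $S_3$ that is a product of $p$
transpositions, not all equal. Four simple objects occur in $R^!$. They
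are the trivial module, $V$, the two dimensional module supported at $1$,
and a module supported on the $3$-cycles. Their multiplicity series are,
in this order,
$$
\frac{1+t^4}{1-t^2},\qquad\frac{t+t^3}{1-t^2},\qquad
\frac{t^2}{1-t^2},\qquad\frac{t^2}{1-t^2}.
$$
For the $72$-dimensional Hopf algebra $B=R\#kS_3$, Theorem \ref{finite}
now gives
$$
\sum_n\dim\coh^n_b(B)\,t^n=
\frac{1+t^2+6t^4+t^6+t^8}{(1-t^2)^2(1-t^4)^2}.
$$

\end{document}
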